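# A short proof of strong bounds for skew-corner-free sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an abelian group of order $N$. Jaber, Lovett and Ostuni proved that a skew-corner-free subset of $G\times G$, or of $[N]\times[N]$, has density at most $\exp(-c(\log N)^{1/12})$. We give a short proof that uses only Fourier inversion and textbook facts about entropy. It also improves the exponent from $1/12$ to $1/6-o(1)$.

## 1. Introduction

A *skew corner* is a triple of points $(x,y),\ (x,y+h),\ (x+h,y')$ with $h\neq0$.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. If $G$ is an abelian group of order $N\ge3$ and $A\subseteq G\times G$ contains no skew corner, then*
$$|A|\le \exp\Big(-c\Big(\frac{\log N}{\log\log N}\Big)^{1/6}\Big)N^2 .$$
*The same bound holds for skew-corner-free subsets of $[N]\times[N]$.*

### Previous results

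The problem is due to Pratt [17]. After work of Pohoata and Zakharov [16], Beker [1] constructed skew-corner-free subsets of $[N]^2$ of density $\exp(-O(\sqrt{\log N}))$ and proved the upper bound $(\log N)^{-c}$. The best previous upper bound we know of is $\exp(-c(\log N)^{1/12})$, due to Jaber, Lovett and Ostuni [12]. Milićević [15] independently proved a bound of the form $\exp(-c(\log N)^c)$. A bound of this form also follows from the later, harder theorem on ordinary corners [11].

Both [12] and [15] adapt the method of Kelley and Meka [13] (see also [3]). They restrict the columns of $A$ to nested regular Bohr sets and form balanced functions. They then apply Hölder's inequality, an unbalancing lemma and sifting. Finally they quote the almost-periodicity theorem of Schoen and Sisask [20], which rests on Croot–Sisask sampling [7], Sanders's use of long convolution powers [19], and a local form of Chang's lemma [5].

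### What is new

Our proof is still a Kelley–Meka increment, and as in [12] it works with the average of the autocorrelations of the columns. However, it quotes no result from additive combinatorics, and three changes remove most of the machinery.

1. **A change of signs replaces balancing and unbalancing.** We never restrict the individual columns. We track their Fourier mass on a set $\Lambda$ of slowly varying characters. Reversing the signs of the coefficients outside $\Lambda$ gives the required moment bound directly (Step 1 in Section 4).

2. **One pigeonhole argument removes convolution powers.** We sift at an exponent where the ratio of consecutive moments has stabilised. The autocorrelation is then nearly constant on differences of the sifted set, so a single convolution with almost-periods suffices (Steps 2 and 3). Bloom and Sisask [4] pointed out the value of an upper bound at this stage. Raghavan [18] obtained one by iterated sifting, and proved a bound for three-term progressions of the same shape as Theorem 1.

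3. **Local almost-periodicity is a short mutual information calculation** (Lemma 2). Our distribution of almost-periods is a localised version of the one Fei [8] extracted from Croot–Sisask sampling. Almost-periodicity in total variation is due to Fei and to Hosseini, Kelley and Lovett [10]. Their proofs use moment or concentration estimates. We use an entropy increment and Pinsker's inequality, a combination familiar from random walks [2].

Two further simplifications use known ideas. In place of regular Bohr sets we use exponential weights, as in Green [9]. We prove the form of Chang's lemma that we need (Lemma 3) by exponential reweighting, in the spirit of Lee [14].

## 2. Notation

Throughout, $N=|G|$ and $\ell=\log N$. Logarithms are natural and implied constants are absolute.

For $f:G\to\mathbb C$ and a character $\gamma$, put $\hat f(\gamma)=\mathbb E_{x\in G}f(x)\overline{\gamma(x)}$, so that $f=\sum_\gamma\hat f(\gamma)\gamma$.

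A *distribution* is a function $\mu\ge0$ with $\sum_x\mu(x)=1$. We write $\mu[f]=\sum_x\mu(x)f(x)$ and $\mu(S)=\mu[1_S]$. We put $\tilde\mu(x)=\mu(-x)$, and $\mu*\eta$ is the law of the sum of independent samples from $\mu$ and $\eta$. Thus $(\mu*\eta)[\gamma]=\mu[\gamma]\,\eta[\gamma]$.

**Entropy.** We write $H$ for Shannon entropy and $\mathrm{KL}(P\,\|\,Q)=\sum P\log(P/Q)$. The mutual information
$$I(U;V)=H(U)-H(U\mid V)=H(V)-H(V\mid U)$$
is the KL divergence of the joint law from the product of the marginals. We use the following standard facts [6].

* **Gibbs' inequality.** $\mathrm{KL}\ge0$. Equivalently, $H(U)\le\mathbb E\log(1/Q(U))$ for every distribution $Q$.
* **Subadditivity.** Entropy and conditional entropy are subadditive, and conditioning does not increase entropy.
* **Data processing.** Pushing $P$ and $Q$ forward by the same map does not increase $\mathrm{KL}(P\,\|\,Q)$. If $Z,Z'$ are conditionally independent given $W$, then $I(Z;Z')\le I(Z;W)$.
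* **Pinsker's inequality.** If $0\le g\le1$, then $|P[g]-Q[g]|\le\sqrt{\mathrm{KL}(P\,\|\,Q)/2}$.

**Gauges and weights.** A *gauge* is a function $\|\cdot\|:G\to[0,\infty)$ with $\|0\|=0$, $\|-x\|=\|x\|$ and $\|x+y\|\le\|x\|+\|y\|$. Given a gauge and a set $\Gamma$ of characters, we obtain another gauge
$$\|x\|_\Gamma=\max\Big(\|x\|,\ \max_{\gamma\in\Gamma}|1-\gamma(x)|\Big),$$
where an empty maximum is $0$.

A distribution $w$ is *$s$-smooth* if
$$w(x+t)\ge e^{-s\|t\|}w(x)\qquad\text{for all }x,t\in G.$$
Convolution with any distribution preserves this property.

For $s>0$ define
$$\nu_s(x)=\frac{e^{-s\|x\|}}{\sum_y e^{-s\|y\|}} .$$
This distribution is symmetric and $s$-smooth. The denominator is at least $1$, so $\nu_s(x)\le e^{-s\|x\|}$. It follows that
$$\mathbb E_{x\sim\nu_s}\|x\|\le \frac{H(\nu_s)}s\le\frac\ell s,\qquad\qquad \nu_s\Big(\Big\{x:\|x\|>\frac{2\ell}s\Big\}\Big)\le\frac1N. \tag{1}$$

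## 3. Two entropy lemmas

Fix a gauge for this section.

**Lemma 2 (almost-periods).** *Let $\mu$ be a distribution with $\mu\le e^D\nu_s$ pointwise, let $\pi=\mu*\tilde\mu$, and let $m$ be a positive integer. Then there are a distribution $\tau$ and an $s\ell$-smooth distribution $\rho$ such that*
$$\mathrm{KL}(\tau\,\|\,\rho)\le m(D+1)\qquad\text{and}\qquad \mathrm{KL}(\pi\,\|\,\pi*\tau)\le\frac{D+2}m .$$

*Proof.* Both $\mu$ and $\tilde\mu$ are at most $e^D\nu_s$. If $U$ has either law and $V$ is any $G$-valued random variable, then Gibbs' inequality and smoothness give
$$H(U+V)\le\mathbb E\log\frac1{\nu_s(U+V)}\le\mathbb E\log\frac1{\nu_s(U)}+s\,\mathbb E\|V\|\le H(U)+D+s\,\mathbb E\|V\|. \tag{2}$$

Take independent $U_1,\dots,U_m\sim\mu$ and $Z\sim\nu_{s\ell}$, and put
$$W=(U_1+Z,\dots,U_m+Z).$$
Let $Z'$ be a fresh sample from the conditional law of $Z$ given $W$. Then $Z,Z'$ are conditionally independent given $W$, and $(W,Z')$ has the same law as $(W,Z)$. Let $\tau$ be the law of $T=Z-Z'$, and let $\rho=\nu_{s\ell}*\nu_{s\ell}$. By (1), $s\,\mathbb E\|Z\|\le1$ and $s\,\mathbb E\|T\|\le2$.

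If $Z$ and $Z'$ were independent, their difference would have law $\rho$. So data processing, subadditivity and (2) give
$$\mathrm{KL}(\tau\,\|\,\rho)\le I(Z;Z')\le I(Z;W)\le m\big(H(U_1+Z)-H(U_1)\big)\le m(D+1).$$

For the second bound, take $Y\sim\tilde\mu$ independent of everything so far, and put $V=Y+T$. The variable $U_i+T=W_i-Z'$ has the same law as $W_i-Z=U_i$. Hence $U_i+V$ has law $\pi$. If $U_i$ and $V$ were independent, their sum would instead have law $\pi*\tau$. By data processing,
$$\mathrm{KL}(\pi\,\|\,\pi*\tau)\le I(U_i;V)\qquad\text{for each }i.$$
On the other hand,
$$\sum_{i=1}^m I(U_i;V)\le I(U_1,\dots,U_m;V)\le H(Y+T)-H(Y)\le D+2 .$$
The first inequality uses the independence of the $U_i$ and subadditivity given $V$. The second uses $H(V\mid U_1,\dots,U_m)\ge H(V\mid U_1,\dots,U_m,T)=H(Y)$. The third is (2). ∎

**Lemma 3 (large spectrum).** *Let $\tau,\rho$ be distributions such that $\rho$ is $s$-smooth and $\mathrm{KL}(\tau\,\|\,\rho)\le K$. Let $\Delta=\{\gamma:\operatorname{Re}\tau[\gamma]\ge3/4\}$. Then there is a set $\Gamma$ of at most $16K$ characters such that*
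$$|1-\gamma(t)|\le 8(s+4K)\,\|t\|_\Gamma\qquad\text{for all }\gamma\in\Delta,\ t\in G.$$

*Proof.* Start with $w=\rho$. As long as some $\gamma\in\Delta$ has $\operatorname{Re}w[\gamma]<1/4$, replace $w$ by the distribution proportional to $w\,e^{(\operatorname{Re}\gamma)/4}$. Since $e^u\le1+u+u^2$ for $|u|\le1$, this changes $\mathrm{KL}(\tau\,\|\,w)$ by
$$\log w\big[e^{(\operatorname{Re}\gamma)/4}\big]-\tfrac14\operatorname{Re}\tau[\gamma]\ \le\ \tfrac1{16}+\tfrac1{16}-\tfrac3{16}=-\tfrac1{16}.$$
As $\mathrm{KL}\ge0$, the process stops after at most $16K$ steps. Let $\Gamma$ be the set of characters used.

We have $|\operatorname{Re}\gamma(x+t)-\operatorname{Re}\gamma(x)|\le|1-\gamma(t)|$, so the final $w$ is $(s+4K)$-smooth for the gauge $\|\cdot\|_\Gamma$. In particular,
$$w(x)-w(x-t)\le(s+4K)\|t\|_\Gamma\, w(x).$$
Every $\gamma\in\Delta$ has $|w[\gamma]|\ge1/4$. Therefore
$$\frac{|1-\gamma(t)|}4\le\Big|\sum_x\big(w(x)-w(x-t)\big)\gamma(x)\Big|\le2\sum_x\big(w(x)-w(x-t)\big)_+\le2(s+4K)\|t\|_\Gamma .\qquad∎$$

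## 4. The increment

Let $A\subseteq G\times G$ be skew-corner-free. Put $A_x=\{y:(x,y)\in A\}$ and $X=\{x:A_x\ne\emptyset\}$. Define
$$f_x(h)=\mathbb E_{y\in G}\,1_{A_x}(y)1_{A_x}(y+h).$$
Then $0\le f_x\le1$ and $\hat f_x=|\widehat{1_{A_x}}|^2\ge0$, and $\sum_\gamma\hat f_x(\gamma)=|A_x|/N$. The absence of skew corners says that
$$f_x(x'-x)=0\qquad\text{whenever }x'\in X\text{ and }x\neq x'. \tag{3}$$

To each gauge we attach
$$\nu=\nu_{\ell^2},\qquad \beta=\nu*\nu,\qquad \Lambda=\{\gamma:\ |1-\gamma(t)|\le\|t\|\text{ for all }t\in G\},$$
and
$$\phi(x)=\sum_{\gamma\in\Lambda}\hat f_x(\gamma),\qquad\qquad \lambda=\max_{z\in G}\ \mathbb E_{x\sim\beta}\,\phi(z+x).$$
We call $\lambda$ the *energy* of the gauge. Since $0\le\phi\le1_X$, the energy is at most $1$.

**Proposition 4.** *Let $N$ exceed a sufficiently large absolute constant, and let $1\le L\le\ell^{1/6}$. Suppose that a gauge has energy $\lambda\ge e^{-2L}$ and satisfies $\max_x\nu(x)\le N^{-1/2}$. Then there is a set $\Gamma$ of $O(L^4)$ characters such that the gauge $\ell^4\|\cdot\|_\Gamma$ has energy at least $1.5\lambda$.*

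*Proof.* Translating $A$ horizontally preserves skew-corner-freeness and the energy of every gauge. So we may assume that $\lambda=\beta[\phi]$. Put
$$F=\mathbb E_{x\sim\beta}f_x ,$$
so that $0\le F\le1$ and $\hat F\ge0$. Fix $\varepsilon=1/100$.

**Step 1: $F$ has a large moment.** Define
$$R(x')=\mathbb E_{x\sim\beta}\Big[\,2\sum_{\gamma\in\Lambda}\hat f_x(\gamma)\gamma(x'-x)\ -\ f_x(x'-x)\Big].$$
Then $\hat R(\gamma)=\pm\,\mathbb E_{x\sim\beta}\hat f_x(\gamma)\overline{\gamma(x)}$, with the plus sign on $\Lambda$ and the minus sign elsewhere. Hence $|\hat R|\le\hat F$. Also $\beta[\gamma]=\nu[\gamma]^2\ge0$ for every $\gamma$, because $\nu$ is symmetric. For even $p$, expanding $R^{p/2}\overline R^{\,p/2}$ and $F^{p/2}\overline F^{\,p/2}$ in characters and comparing term by term gives
$$\beta[\,|R|^p\,]\le\beta[F^p]. \tag{4}$$

Let $B=\{x:\|x\|\le4/\ell\}$. By (1), $\beta(G\setminus B)\le2/N$. Since $\lambda\ge\exp(-2\ell^{1/6})$ and $N$ is large,
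$$\beta(X\cap B)\ge\beta[\phi]-2/N\ge\lambda/2.$$

Fix $x'\in X\cap B$. For $\gamma\in\Lambda$, we have $\operatorname{Re}\gamma(x'-x)\ge1-8/\ell$ if $x\in B$, and $\operatorname{Re}\gamma(x'-x)\ge-1$ otherwise. By (3),
$$\mathbb E_{x\sim\beta}f_x(x'-x)\le\beta(x')\le\max_x\nu(x)\le N^{-1/2}.$$
Therefore
$$\operatorname{Re}R(x')\ge2\Big(1-\frac8\ell\Big)\lambda-\frac8N-N^{-1/2}\ge1.9\lambda .$$
Choose an even $p=O(L)$ with $(1.9/1.8)^p\ge2e^{2L}$. Then (4) gives
$$\beta[F^p]\ge\frac\lambda2(1.9\lambda)^p\ge(1.8\lambda)^p. \tag{5}$$

**Step 2: sifting makes $F$ nearly constant.** For $j\ge0$ put $b_j=\beta[F^j]>0$ and $r_j=b_{j+1}/b_j$, where $b_0=1$. The ratios $r_j$ are nondecreasing by Cauchy–Schwarz, and they are at most $1$. Since $r_p^{\,p}\ge r_0\cdots r_{p-1}=b_p$, inequality (5) gives $r_p\ge1.8\lambda\ge e^{-2L}$.

From $j=p$ onwards, the ratios can therefore grow by a factor $1+\varepsilon^2$ only $O(L)$ times. So there is an integer $q\ge p$, with $q=O(L)$, such that $r_{q+1}\le(1+\varepsilon^2)r_q$. Put $r=r_q$. Then
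$$r\ge1.8\lambda,\qquad b_q\ge(1.8\lambda)^q\ge2e^{-2qL},$$
and
$$\beta\big[F^q(F-r)^2\big]=b_{q+2}-2rb_{q+1}+r^2b_q=b_q\,r\,(r_{q+1}-r)\le\varepsilon^2r^2b_q .$$
Hence the function $\psi=2-(F-r)^2/(\varepsilon r)^2$ satisfies $\beta[F^q\psi]\ge b_q$.

Now let
$$M=\bigcap_{i=1}^q(A_{x_i}-y_i),$$
where $x_i\sim\beta$, the $y_i$ are uniform in $G$, and all are independent. For any $u,v\in G$ we have $\Pr(u,v\in M)=F(u-v)^q$. Therefore
$$\mathbb E\sum_{u,v\in M}\nu(u)\nu(v)\,\psi(u-v)=\beta[F^q\psi]\ge b_q .$$
Fix a set $M$ for which the sum is at least $b_q$; it is necessarily nonempty. Let $\mu$ be $\nu$ conditioned on $M$, and let $\pi=\mu*\tilde\mu$. Then
$$\nu(M)^2\,\pi[\psi]\ge2e^{-2qL}.$$
Since $\psi\le2$, this forces $\nu(M)\ge e^{-qL}$. It also forces $\pi[\psi]>0$, that is, $\pi[(F-r)^2]<2\varepsilon^2r^2$. With $D=qL=O(L^2)$, we conclude that
$$\mu\le e^D\nu\qquad\text{and}\qquad\pi\big[\,|F-r|\,\big]\le2\varepsilon r. \tag{6}$$

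**Step 3: locating the Fourier mass.** Apply Lemma 2 with $s=\ell^2$ and $m=\lceil(D+2)/\varepsilon^2\rceil$. We obtain a distribution $\tau$ and an $\ell^3$-smooth distribution $\rho$ with
$$\mathrm{KL}(\tau\,\|\,\rho)\le K:=m(D+1)=O(L^4),\qquad \mathrm{KL}(\pi\,\|\,\pi*\tau)\le\varepsilon^2 .$$
The function $g=\min(F,r)$ takes values in $[0,r]$. By Pinsker's inequality and (6),
$$(\pi*\tau)[F]\ge(\pi*\tau)[g]\ge\pi[g]-\varepsilon r\ge\pi[F]-3\varepsilon r .$$

Put $\kappa(\gamma)=\hat F(\gamma)\,|\mu[\gamma]|^2$, so that $0\le\kappa\le\hat F$. Expanding $F$ in characters gives
$$\sum_\gamma\kappa(\gamma)=\pi[F]\ge(1-2\varepsilon)r$$
and
$$\sum_\gamma\kappa(\gamma)\big(1-\operatorname{Re}\tau[\gamma]\big)=\pi[F]-(\pi*\tau)[F]\le3\varepsilon r .$$
All terms of the last sum are nonnegative. So the characters outside $\Delta=\{\gamma:\operatorname{Re}\tau[\gamma]\ge3/4\}$ have total $\kappa$-mass at most $12\varepsilon r$. Hence
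$$\sum_{\gamma\in\Delta}\hat F(\gamma)\ge(1-14\varepsilon)r\ge1.54\lambda . \tag{7}$$

**Step 4: the new gauge.** Apply Lemma 3 with $s=\ell^3$ to obtain a set $\Gamma$ with $|\Gamma|\le16K=O(L^4)$. Let $\|\cdot\|'=\ell^4\|\cdot\|_\Gamma$, and write $\beta',\Lambda',\phi',\lambda'$ for the objects attached to this gauge.

Since $K=O(\ell^{2/3})$ and $N$ is large, $8(\ell^3+4K)\le\ell^4$. Thus $\Delta\subseteq\Lambda'$, and (7) gives $\beta[\phi']\ge1.54\lambda$.

By (1), $\mathbb E_{t\sim\beta'}\|t\|'\le2/\ell$, and so $\mathbb E_{t\sim\beta'}\|t\|\le2\ell^{-5}$. As $\beta$ is $\ell^2$-smooth,
$$(\beta*\beta')(x)=\mathbb E_{t\sim\beta'}\,\beta(x-t)\ge\beta(x)\,\mathbb E_{t\sim\beta'}\big(1-\ell^2\|t\|\big)\ge(1-2\ell^{-3})\beta(x).$$
The maximum over $z$ that defines $\lambda'$ is at least the average over $z\sim\beta$. Therefore
$$\lambda'\ge(\beta*\beta')[\phi']\ge(1-2\ell^{-3})\,\beta[\phi']\ge1.5\lambda.\qquad∎$$

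## 5. Proof of Theorem 1

Let $L=c(\ell/\log\ell)^{1/6}$, where $c>0$ is a small absolute constant, and let $N$ be large. Suppose that $A\subseteq G\times G$ is skew-corner-free and $|A|\ge e^{-L}N^2$.

Start with the gauge that is identically zero. For this gauge, $\beta$ is uniform and $\Lambda$ contains only the trivial character. Its energy is
$$\mathbb E_{x\in G}\big(|A_x|/N\big)^2\ge e^{-2L}.$$
We claim that Proposition 4 can be applied $\lceil5L\rceil$ times in succession. This produces a gauge of energy at least $1.5^{5L}e^{-2L}>1$, which is impossible.

The energy increases at each step, so we only need to check that $\max_x\nu(x)\le N^{-1/2}$ throughout. After $j\le5L$ steps, the gauge satisfies
$$\|x\|\le\ell^{4j}\max_{\gamma\in\Gamma}|1-\gamma(x)|,$$
where $\Gamma$ now denotes the set of all characters added so far. Thus $|\Gamma|=O(L^5)$.

Partition the unit circle into $Q=\lceil2\pi\ell^{4j+2}\rceil$ equal arcs, and classify each $x\in G$ by the arcs containing the values $\gamma(x)$ for $\gamma\in\Gamma$. Some class has at least $NQ^{-|\Gamma|}$ elements. Subtracting one fixed member of this class gives equally many $x$ with $\ell^2\|x\|\le1$. The denominator in the definition of $\nu$ is therefore at least $e^{-1}NQ^{-|\Gamma|}$, and
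$$\max_x\nu(x)\le\frac{e\,Q^{|\Gamma|}}N\le\frac{\exp\big(O(L^6\log\ell)\big)}N=N^{O(c^6)-1}\le N^{-1/2}$$
if $c$ is small enough. This proves the claim, and hence the theorem for large groups.

For $A\subseteq[N]^2$, reduce both coordinates modulo $2N$. Two differences of elements of $[N]$ that are congruent modulo $2N$ are equal, so the image is skew-corner-free in $(\mathbb Z/2N\mathbb Z)^2$. For large $N$, the resulting factor $4$ is absorbed by decreasing $c$.

Finally, in either setting a skew-corner-free set has at most $N^2-1$ elements. A further decrease of $c$ therefore covers the remaining bounded values of $N$. ∎
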